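\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\title{Asymptotically flat autoconvolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question going back to Martin and O'Bryant asks whether the constant $1$ in H\"older's inequality $\|f*f\|_2^2\le\|f*f\|_1\|f*f\|_\infty$ can be lowered for nonnegative functions $f$ on the real line. Large computer searches have shown that the best constant is at least $0.96$. In this paper, we prove that it equals $1$. More generally, for every $h\ge 2$ and $\varepsilon>0$ we construct a finite union of intervals $E$ such that the $h$-fold convolution power of $\mathbf 1_E$ nowhere exceeds $1+\varepsilon$ times its average over its support. The construction nests one family of polynomials into a second family that comes from a $B_d$ set. It resembles the nesting of subspace codes due to Castello and Santonastaso.
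\end{abstract}

\maketitle
{\textbf{Keywords}: Autoconvolution; H\"older's inequality; Sidon set; nested construction}

{\textbf{MSC2020}: Primary 42A85. Secondary 11B83; 26D15.}

\section{Introduction}

A set of integers is a \emph{generalized Sidon set} if no integer has more than a prescribed number of representations as a sum of two of its elements. The largest size of such a set inside an interval is governed by an analytic problem, namely how evenly the \emph{autoconvolution}
\[
(f*f)(x)=\int_\R f(y)f(x-y)\,dy
\]
of a nonnegative function $f$ can be spread out (see e.g. \cite{Green,SS,MO07,MO09,CRV}). An autoconvolution of this kind cannot be close to the indicator function of an interval. It is natural to ask whether it can be close to the indicator function of any set at all.

To make this precise, let $g\in L^1(\R)\cap L^\infty(\R)$ be nonnegative and nonzero. We write $|S|$ for the Lebesgue measure of $S\subseteq\R$, and we define the \emph{H\"older ratio} and the \emph{flatness} of $g$ as
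\[
R(g)=\frac{\|g\|_2^2}{\|g\|_1\|g\|_\infty},\qquad
\varphi(g)=\frac{\|g\|_1}{\|g\|_\infty\,|\{g>0\}|}.
\]
Neither quantity changes under translations, dilations or multiplication by a positive scalar. The inequalities of Cauchy--Schwarz and H\"older give
\begin{equation}\label{eq:holder}
\varphi(g)\le R(g)\le 1,
\end{equation}
and $R(g)=1$ exactly when $g$ is a multiple of an indicator function. We call the second inequality in \eqref{eq:holder} the \emph{H\"older bound}. Put
\[
C=\sup\{R(f*f)\colon 0\ne f\in L^1(\R),\ f\ge 0,\ f*f\in L^\infty(\R)\}.
\]

The H\"older bound is one of the steps in the estimates of Martin and O'Bryant for generalized Sidon sets. They conjectured that it is wasteful for autoconvolutions, and more precisely that $C=(\log 16)/\pi$; see \cite{MO07,MO09}. Matolcsi and Vinuesa \cite{MV} showed that this value is too small, which left the question whether
\begin{equation}\label{eq:question}
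C<1.
\end{equation}
Under the name of \emph{second autocorrelation inequality}, the problem of determining $C$ has recently become a standard test for automated search. Table \ref{table:known} lists the main steps in the history of the lower bound. We know of no example with a ratio above $0.97$, and of no upper bound other than \eqref{eq:holder}.

\begin{table}[htp]
\centering
\small
\begin{tabular}{|c|c|c|c|}
\hline
 & Function $f$ & Lower bound for $C$ & Reference\\
\hline
1) & $x^{-1/2}$ on $(0,1]$ & $(\log 16)/\pi=0.8825\ldots$ & \cite{MO09}\\
\hline
2) & step function & $0.8892$ & \cite{MV}\\
\hline
3) & step function & $0.8962$ & \cite{AE}\\
\hline
4) & step function & $0.9015$ & \cite{BL}\\
\hline
5) & step function & $0.94$ & \cite{JJ}\\
\hline
6) & step function & $0.961$ & \cite{GGTW}\\
\hline
\end{tabular}
\medskip
\caption{Known constructions of autoconvolutions with large H\"older ratio}\label{table:known}
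\end{table}

Constructions 2)--6) are all obtained by optimizing the heights of a step function numerically. Each of them gives a single function, so they cannot decide \eqref{eq:question}.

Let $f^{*h}$ denote the convolution of $h$ copies of $f$. We say that a sequence $(f_L)$ of nonnegative functions is \emph{asymptotically flat of order $h$} if
\[
\lim_{L\to\infty}\varphi(f_L^{*h})=1.
\]
By \eqref{eq:holder}, such a sequence also attains the H\"older bound in the limit.

\textbf{Our contribution.}
For every $h\ge2$ we construct an explicit sequence of step functions that is asymptotically flat of order $h$ (Theorem \ref{thm:main}). The case $h=2$ answers \eqref{eq:question} in the negative:
\[
C=1.
\]
The same holds for indicator functions of finite unions of intervals (Theorem \ref{thm:sets}). Step functions with $n$ equal steps come within $O(\log\log n/(\log n)^{1/3})$ of the H\"older bound (Theorem \ref{thm:rate}). On the other hand, \eqref{eq:question} becomes true if only even functions are allowed (Proposition \ref{prop:even}).

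The method resembles the operation $\odot$ of Castello and Santonastaso \cite{CS}, whose notation we use. They place a copy of an inner subspace code inside every word of an outer code made of Sidon spaces. Sizes then multiply, and the inner code has to be consulted only when two outer words coincide. We use the same division of labour for sums of integers. For two single sets, the additive version of $\odot$ is the concatenation of digits, which has long been used for generalized Sidon sets \cite{CRT,CRV}. The new point is that we nest two \emph{graded families}. The inner family produces exactly flat blocks of every length $s+1$. The outer family makes the number of blocks of length $s+1$ decay geometrically in $s$, while their height stays almost constant. Two further ingredients are classical: the $B_d$ sets of Bose and Chowla \cite{BC}, and the fact that $x^{-1/2}$ has constant autoconvolution on the half-line, which underlies the example of Schinzel and Schmidt \cite{SS} in the first row of Table \ref{table:known}.

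\textbf{Structure of the paper.}
In Section \ref{sec:nested} we define the operation $\odot$ and bound the parameters of the functions it produces. Section \ref{sec:special} supplies an inner and an outer family and proves the main theorems. In Section \ref{sec:comparison} we measure the results against Table \ref{table:known} and the H\"older bound. Section \ref{sec:conclusion} collects some questions that remain open.

\section{Nested constructions}\label{sec:nested}

In this section we define $\odot$, first for two single polynomials and then for two families. We then pass from polynomials to functions on $\R$. An integer $h\ge2$ is fixed throughout.

A \emph{weight} is a nonzero polynomial $F\in\R[X]$ with nonnegative coefficients. We write $F[n]$ for the coefficient of $X^n$. The \emph{size}, the \emph{height} and the \emph{support} of $F$ are
\[
F(1),\qquad \hgt(F)=\max_nF[n],\qquad \supp(F)=\{n\colon F[n]>0\}.
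\]
We write $F\le G$ if $F[n]\le G[n]$ for all $n$, and $\#A$ for the cardinality of a finite set $A$.

\subsection{Operation $\odot$ between two weights}

\begin{definition}\label{def:single}
Let $M$ be a positive integer. For weights $F_1$ and $F_2$, define
\[
F_2\odot F_1:=F_2(X^M)\,F_1(X).
\]
\end{definition}

Thus every $a\in\supp(F_2)$ receives a copy of $F_1$ through the injective map $j\mapsto Ma+j$. The integer $M$ will always be specified, and we omit it from the notation.

\begin{lemma}\label{lem:single}
Let $F_1,F_2,G_1,G_2$ be weights.
\begin{enumerate}
\item $(F_2\odot F_1)(G_2\odot G_1)=(F_2G_2)\odot(F_1G_1)$.
\item If $\deg F_1<M$, then $(F_2\odot F_1)[Ma+j]=F_2[a]\,F_1[j]$ for all $a\ge0$ and $0\le j<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) equal $F_2(X^M)G_2(X^M)F_1(X)G_1(X)$. Part (2) is the uniqueness of division by $M$ with remainder.
\end{proof}

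\begin{remark}
In the situation of Lemma \ref{lem:single}(2), the size, the height and the cardinality of the support are all multiplicative. Hence the coefficients of $F_2\odot F_1$ are never more evenly distributed than those of $F_1$. To gain anything, the inner weight has to depend on the outer point that carries it.
\end{remark}

\subsection{Operation $\odot$ between two families of weights}

Let $W$ be a positive integer, and put $I_s=1+X+\dots+X^s$.

\begin{definition}\label{def:families}
A sequence of weights $\cJ=(J_0,\dots,J_W)$ is an \emph{inner family} if the weights
\[
G_s=\sum_{\substack{t_1+\dots+t_h=s\\ 0\le t_1,\dots,t_h\le W}}J_{t_1}\cdots J_{t_h},\qquad 0\le s\le hW,
\]
satisfy $G_s\le I_s$ for all $s$, and $G_s=I_s$ for $s\le W$.

A sequence of weights $\cH=(H_0,\dots,H_W)$ is an \emph{outer family} if there are weights $K_0,\dots,K_{hW}$ with pairwise disjoint supports such that
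\[
H_{t_1}\cdots H_{t_h}=K_{t_1+\dots+t_h}\qquad\text{for all }0\le t_1,\dots,t_h\le W.
\]
For two such families we take $M=hW+1$ and define
\[
\cH\odot\cJ:=\sum_{t=0}^WH_t\odot J_t.
\]
\end{definition}

The next result shows that the outer part of an exponent determines $s$, after which the inner part is governed by $G_s$ alone.

\begin{proposition}\label{prop:power}
Let $F=\cH\odot\cJ$ be as in Definition \ref{def:families}. Then
\begin{equation}\label{eq:power}
F^h=\sum_{s=0}^{hW}K_s\odot G_s.
\end{equation}
Moreover, for $a\ge0$ and $0\le j<M$,
\[
F^h[Ma+j]=\begin{cases}
K_s[a]\,G_s[j]&\text{if }a\in\supp(K_s),\\
0&\text{if $a$ lies in none of the sets }\supp(K_s).
\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:single}(1),
\[
F^h=\sum_{0\le t_1,\dots,t_h\le W}(H_{t_1}\cdots H_{t_h})\odot(J_{t_1}\cdots J_{t_h}).
\]
All the terms with $t_1+\dots+t_h=s$ have the same outer factor $K_s$, and their inner factors add up to $G_s$. This gives \eqref{eq:power}. Since $\deg G_s\le s<M$, the second claim follows from Lemma \ref{lem:single}(2) and the disjointness of the sets $\supp(K_s)$.
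\end{proof}

We illustrate the definition in the smallest case.

\begin{example}
Let $h=2$ and $W=1$, so that $M=3$. The weights $J_0=1$ and $J_1=\frac12(1+X)$ form an inner family, with
\[
G_0=1,\qquad G_1=1+X,\qquad G_2=\tfrac14(1+X)^2.
\]
Splitting the Sidon set $\{0,1,3\}$ into two parts gives the outer family $H_0=1+X$, $H_1=X^3$, with
\[
K_0=1+2X+X^2,\qquad K_1=X^3+X^4,\qquad K_2=X^6.
\]
Then $F=\cH\odot\cJ=1+X^3+\frac12X^9(1+X)$ and
\[
F^2=(1+2X^3+X^6)+(X^9+X^{12})(1+X)+\tfrac14X^{18}(1+X)^2.
\]
$\hfill\lozenge$
\end{example}

\subsection{Parameters of $\cH\odot\cJ$}

The \emph{step function} of a weight $F$ is $f=\sum_nF[n]\mathbf 1_{[n,n+1)}$. For a nested weight, the three quantities in the definition of $\varphi(f^{*h})$ can be bounded in terms of the outer family.

\begin{theorem}\label{thm:parameters}
Let $\cH$ and $\cJ$ be as in Definition \ref{def:families}, and let $f$ be the step function of $\cH\odot\cJ$. Then
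\begin{align}
\|f^{*h}\|_1&\ge\sum_{s=0}^{W}(s+1)K_s(1),\label{eq:mass}\\
\|f^{*h}\|_\infty&\le\max_{0\le s\le hW}\hgt(K_s),\label{eq:height}\\
|\{f^{*h}>0\}|&\le\sum_{s=0}^{hW}(s+h)\,\#\supp(K_s).\label{eq:support}
\end{align}
\end{theorem}

\begin{proof}
Put $F=\cH\odot\cJ$ and $\beta=\mathbf 1_{[0,1)}^{*h}$. The function $\beta$ is nonnegative, has integral $1$, and vanishes outside $(0,h)$. The integer translates of $\mathbf 1_{[0,1)}$ add up to the constant $1$. Convolving this identity with $\mathbf 1_{[0,1)}^{*(h-1)}$, we get $\sum_{n\in\Z}\beta(x-n)=1$ for all $x$. Expanding the convolution power gives
\begin{equation}\label{eq:spline}
f^{*h}(x)=\sum_{n\ge0}F^h[n]\,\beta(x-n).
\end{equation}

Integrating \eqref{eq:spline} and using \eqref{eq:power}, we obtain $\|f^{*h}\|_1=\sum_sK_s(1)G_s(1)$. As $G_s(1)=s+1$ for $s\le W$, this proves \eqref{eq:mass}.

By \eqref{eq:spline}, we have $\|f^{*h}\|_\infty\le\hgt(F^h)$. Every coefficient of every $G_s$ is at most $1$, so \eqref{eq:height} follows from Proposition \ref{prop:power}.

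Finally, by the same proposition, every $n\in\supp(F^h)$ has the form $Ma+j$ with $a\in\supp(K_s)$ and $0\le j\le s$, for some $s$. Therefore
\[
\{f^{*h}>0\}\subseteq\bigcup_{s=0}^{hW}\ \bigcup_{a\in\supp(K_s)}(Ma,\,Ma+s+h),
\]
which yields \eqref{eq:support}.
\end{proof}

\begin{remark}\label{rk:needs}
Theorem \ref{thm:parameters} tells us what to ask of the outer family. Most of the mass should lie on indices $s$ that are large, so that $s+h$ is close to $s+1$, but that do not exceed $W$. A slow geometric decay $K_s(1)=\rho^sK_0(1)$ achieves this. The obvious choice $H_t=\rho^tX^t$ is of no use, because its heights decay as well. We need the decay to come from the number of points in $\supp(K_s)$, and not from the coefficients at those points.
\end{remark}

\section{Special Constructions}\label{sec:special}

In this section we give an inner family and an outer family with the properties described in Remark \ref{rk:needs}. We then nest them, first to obtain step functions and afterwards to obtain indicator functions.

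\subsection{The inner family}

\begin{construction}\label{constr:inner}
Define positive real numbers $a_0,a_1,\dots$ by
\[
(1-Y)^{-1/h}=\sum_{j\ge0}a_jY^j,\qquad\text{that is,}\qquad a_j=\prod_{i=0}^{j-1}\frac{i+1/h}{i+1}.
\]
For $t\ge0$, let
\[
J_t=\sum_{j=0}^ta_ja_{t-j}X^j.
\]
\end{construction}

\begin{proposition}\label{prop:inner}
For every $W\ge1$, the weights $J_0,\dots,J_W$ of Construction \ref{constr:inner} form an inner family.
\end{proposition}

\begin{proof}
In the ring of formal power series $\R[X][[Y]]$ we have
\[
\sum_{t\ge0}J_tY^t=(1-XY)^{-1/h}(1-Y)^{-1/h}.
\]
Raising both sides to the power $h$ gives
\[
\Big(\sum_{t\ge0}J_tY^t\Big)^h=\frac1{(1-XY)(1-Y)}=\sum_{s\ge0}I_sY^s.
\]
Hence $I_s$ is the sum of $J_{t_1}\cdots J_{t_h}$ over all nonnegative $t_1,\dots,t_h$ with sum $s$. The weight $G_s$ is obtained by discarding the terms in which some $t_i$ exceeds $W$. These terms have nonnegative coefficients, and there are none when $s\le W$.
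\end{proof}

\subsection{The outer family}

A set $B\subseteq\Z$ is a \emph{$B_d$ set} if distinct multisets of $d$ elements of $B$ have distinct sums. Any set of powers of $d+1$ is an example, and this would be enough for everything except Theorem \ref{thm:rate}. Shorter examples come from the discrete logarithms of a coset $\theta+\F_q$ in the extension field $\F_{q^d}$.

\begin{theorem}[see \textnormal{\cite{BC}}]\label{thm:BC}
For every prime power $q$ and every $d\ge2$, there is a $B_d$ set with $q$ elements contained in $\{1,\dots,q^d-1\}$.
\end{theorem}

\begin{construction}\label{constr:outer}
For an integer $L\ge6$, put
\[
W=\lceil2L\log L\rceil,\qquad N=2hLW^2,\qquad D=hN,\qquad m_1=4D^2L,\qquad m_2=4D^2(L-1),
\]
where $\log$ is the natural logarithm. Let $q$ be the power of $2$ with $2m_1\le q<4m_1$, and let $B$ be a $B_{2D}$ set as in Theorem \ref{thm:BC}. Choose disjoint subsets $U,V\subseteq B$ with $\#U=m_1$ and $\#V=m_2$, and set
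\[
P=\sum_{b\in U}X^b,\qquad Q=\sum_{b\in V}X^b.
\]
Define
\[
H_t=P^{N-t}Q^{N+t},\qquad 0\le t\le W.
\]
\end{construction}

When $t$ increases by one, a factor $P$ is exchanged for the slightly smaller factor $Q$. We show that this lowers the number of monomials by a fixed proportion and has almost no effect on the coefficients. We use the notation
\[
\rho=\frac{m_2}{m_1}=1-\frac1L,\qquad \mu=(m_1m_2)^D,\qquad c=(D!)^2.
\]

\begin{proposition}\label{prop:outer}
The weights $H_0,\dots,H_W$ of Construction \ref{constr:outer} form an outer family, with $K_s=P^{D-s}Q^{D+s}$. Moreover, for $0\le s\le hW$,
\[
K_s(1)=\mu\rho^s,\qquad \hgt(K_s)\le e^{1/L}c,\qquad \#\supp(K_s)\le e^{1/L}\,\frac{\mu\rho^s}{c}.
\]
\end{proposition}

\begin{proof}
Note that $D=2h^2LW^2$, so that $s\le hW\le D/2$. It is clear that $H_{t_1}\cdots H_{t_h}=K_{t_1+\dots+t_h}$ and that $K_s(1)=m_1^{D-s}m_2^{D+s}=\mu\rho^s$.

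An element of $\supp(K_s)$ is the sum of a multiset consisting of $D-s$ elements of $U$ and $D+s$ elements of $V$. This multiset has $2D$ elements of $B$, so it is determined by its sum. In particular, the sum determines $s$, and the sets $\supp(K_s)$ are pairwise disjoint. Thus we have an outer family.

We now bound the height. Put $c_s=(D-s)!\,(D+s)!$. If $a$ is the sum of a multiset as above, in which $b$ occurs $\nu_b$ times, then the uniqueness of the multiset and the multinomial theorem give
\[
K_s[a]=\frac{c_s}{\prod_b\nu_b!}\le c_s.
\]
Furthermore,
\[
\frac{c_s}{c}=\prod_{i=1}^s\frac{D+i}{D-s+i}=\prod_{i=1}^s\Big(1+\frac{s}{D-s+i}\Big).
\]
Since $D-s\ge D/2$ and $s\le hW$, it follows that
\begin{equation}\label{eq:cs}
1\le\frac{c_s}{c}\le\exp\Big(\frac{2s^2}{D}\Big)\le\exp\Big(\frac{2h^2W^2}{D}\Big)=e^{1/L}.
\end{equation}
This proves the bound on $\hgt(K_s)$.

It remains to bound the support. The number of multisets of $r$ elements taken from a set of cardinality $m$ is
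\[
\binom{m+r-1}{r}=\frac{m^r}{r!}\prod_{i=0}^{r-1}\Big(1+\frac im\Big)\le\frac{m^r}{r!}\exp\Big(\frac{r^2}{2m}\Big).
\]
We apply this with $(m,r)=(m_1,D-s)$ and with $(m,r)=(m_2,D+s)$. As $m_2\le m_1$ and $(D-s)^2+(D+s)^2\le4D^2$, we get
\[
\#\supp(K_s)\le\frac{\mu\rho^s}{c_s}\exp\Big(\frac{2D^2}{m_2}\Big).
\]
Here $c_s\ge c$ by \eqref{eq:cs}, and $2D^2/m_2=1/(2L-2)\le1/L$.
\end{proof}

\subsection{Case of step functions}

\begin{construction}\label{constr:main}
Let $L\ge6$. Let $\cH=(H_0,\dots,H_W)$ be as in Construction \ref{constr:outer}, and let $\cJ=(J_0,\dots,J_W)$ be as in Construction \ref{constr:inner}, with the same $W$. Define $f_{h,L}$ to be the step function of $\cH\odot\cJ$.
\end{construction}

\begin{theorem}\label{thm:main}
For all $h\ge2$ and $L\ge6$, the function $f_{h,L}$ of Construction \ref{constr:main} satisfies
\[
\varphi(f_{h,L}^{*h})\ge1-\frac{h+2}{L}.
\]
In particular, the sequence $(f_{h,L})_{L\ge6}$ is asymptotically flat of order $h$.
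\end{theorem}

\begin{proof}
Write $g=f_{h,L}^{*h}$. Since $1-\rho=1/L$, we have
\[
\sum_{s\ge0}\rho^s=L,\qquad\sum_{s\ge0}(s+1)\rho^s=L^2.
\]
Moreover, $\rho^{W+1}\le e^{-W/L}\le L^{-2}$, and so
\[
\sum_{s>W}(s+1)\rho^s=\rho^{W+1}\big(L^2+(W+1)L\big)\le1+\frac{W+1}{L}\le1+2\log L+\frac2L\le L,
\]
where the last inequality holds because $L\ge6$. By Propositions \ref{prop:inner} and \ref{prop:outer}, we may apply Theorem \ref{thm:parameters}, and we obtain
\[
\|g\|_1\ge\mu(L^2-L),\qquad\|g\|_\infty\le e^{1/L}c,\qquad|\{g>0\}|\le e^{1/L}\,\frac\mu c\,\big(L^2+(h-1)L\big).
\]
Therefore
\[
\varphi(g)\ge e^{-2/L}\,\frac{L-1}{L+h-1}\ge\Big(1-\frac2L\Big)\Big(1-\frac h{L+h-1}\Big)\ge1-\frac{h+2}{L}.\qedhere
\]
\end{proof}

\begin{example}
Let $h=2$ and $L=400$. By Theorem \ref{thm:main} and \eqref{eq:holder}, the function $f=f_{2,400}$ satisfies $R(f*f)\ge0.99$, which exceeds every entry of Table \ref{table:known}.
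$\hfill\lozenge$
\end{example}

\subsection{Case of indicator functions}

We now replace $f_{h,L}$ by the indicator function of a set. This is done by random rounding on a fine grid, a standard device in this subject (cf. \cite{MO07,CRV}). We use Hoeffding's inequality \cite{Hoe} in the following form: if $Z$ is a sum of at most $r$ independent random variables with values in $[0,2]$, then for every $\lambda>0$
\begin{equation}\label{eq:hoeffding}
\Pr(|Z-\mathbb EZ|\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{2r}\Big).
\end{equation}
We write $hE$ for the sumset $E+\dots+E$ with $h$ summands.

\begin{theorem}\label{thm:sets}
For all $h\ge2$ and $\varepsilon>0$, there is a finite union of intervals $E\subseteq[-\frac14,\frac14]$ of positive measure such that
\[
\|\mathbf 1_E^{*h}\|_\infty\le(1+\varepsilon)\frac{|E|^h}{|hE|}.
\]
\end{theorem}

\begin{proof}
If $E$ is a finite union of intervals of positive length, then $\|\mathbf 1_E^{*h}\|_1=|E|^h$, and $\{\mathbf 1_E^{*h}>0\}$ differs from $hE$ by a finite set. So the required inequality says that $\varphi(\mathbf 1_E^{*h})\ge1/(1+\varepsilon)$. This condition is preserved when $E$ is translated or dilated, so we may ignore the requirement $E\subseteq[-\frac14,\frac14]$.

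By Theorem \ref{thm:main}, there is a weight whose step function $f$ satisfies $\varphi(f^{*h})>1/(1+\varepsilon)$. We rescale it so that $0\le f\le1$, and we fix an integer $n$ such that $f$ vanishes outside $[0,n)$.

Let $\eta>0$ and let $T\ge1/\eta$ be an integer. For $0\le i<nT$, let $p_i$ be the value of $f$ on the cell $[i/T,(i+1)/T)$, and let $\xi_i\in\{0,1\}$ be independent random variables with $\mathbb E\xi_i=p_i$. Put $p_i=\xi_i=0$ for all other $i$. Let $E$ be the union of the cells with $\xi_i=1$, and let $u=\mathbf 1_E$. The functions $u*u$, $u*f$ and $f*f$ are continuous, and they are linear between consecutive multiples of $1/T$. Their values at $(j+1)/T$ are, respectively,
\[
\frac1T\sum_i\xi_i\xi_{j-i},\qquad\frac1T\sum_i\xi_ip_{j-i},\qquad\frac1T\sum_ip_ip_{j-i},
\]
and these vanish unless $0\le j<2nT$. For fixed $j$, each of
\[
\sum_{i<j-i}2\xi_i\xi_{j-i}\qquad\text{and}\qquad\sum_i\xi_ip_{j-i}
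\]
is a sum of at most $nT$ independent variables with values in $[0,2]$. By \eqref{eq:hoeffding}, the probability that at least one of these $4nT$ sums differs from its mean by $\eta T$ or more is at most $8nT\exp(-\eta^2T/(2n))$. This is less than $1$ for large $T$. The diagonal term $i=j-i$ contributes an error of at most $1/T\le\eta$. Hence there is a choice of $E$ with
\[
\|u*u-f*f\|_\infty\le2\eta,\qquad\|u*f-f*f\|_\infty\le\eta.
\]

With the convention that factors $u^{*0}$ are omitted, we have the telescoping identity
\[
u^{*h}-f^{*h}=(u*u-f*f)*u^{*(h-2)}+\sum_{i=0}^{h-3}(u*f-f*f)*u^{*(h-3-i)}*f^{*(i+1)}.
\]
Since $\|u\|_1\le n$ and $\|f\|_1\le n$, it follows that $\|u^{*h}-f^{*h}\|_\infty\le\eta'$, where $\eta'=h\eta n^{h-2}$.

Finally, $E\subseteq\{f>0\}$, so $\{u^{*h}>0\}$ is contained in $S=\{f^{*h}>0\}$. For small $\eta$ we conclude that $u\neq0$ and
\[
\varphi(u^{*h})\ge\frac{\|f^{*h}\|_1-\eta'|S|}{(\|f^{*h}\|_\infty+\eta')\,|S|}.
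\]
The right-hand side tends to $\varphi(f^{*h})$ as $\eta\to0$, so it exceeds $1/(1+\varepsilon)$ when $\eta$ is small enough.
\end{proof}

\begin{remark}
Let $Z_1,\dots,Z_h$ be independent and uniformly distributed on the set $E$ of Theorem \ref{thm:sets}. The density of $Z_1+\dots+Z_h$ is at most $(1+\varepsilon)/|hE|$. Hence this sum is within total variation distance $\varepsilon$ of the uniform distribution on $hE$.
\end{remark}

\section{Comparison with known constructions and the H\"older bound}\label{sec:comparison}

In this section we draw the consequences of Theorems \ref{thm:main} and \ref{thm:sets} for the H\"older ratio.

\subsection{Comparison with known constructions}

Numerical searches such as those in Table \ref{table:known} work with a fixed number $n$ of steps of equal length, where steps of height zero are allowed. Our construction gives a bound for every large $n$.

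\begin{theorem}\label{thm:rate}
For every $h\ge2$ there is a constant $A_h$ with the following property. For all sufficiently large $n$, some nonnegative step function $f$ with $n$ equal steps satisfies
\[
R(f^{*h})\ge\varphi(f^{*h})\ge1-A_h\,\frac{\log\log n}{(\log n)^{1/3}}.
\]
\end{theorem}

\begin{proof}
In Construction \ref{constr:main} we have $\deg H_t\le2Nq^{2D}$ and $\deg J_t<M$. So $f_{h,L}$ has at most $M(2Nq^{2D}+1)$ steps of length one. The numbers $M$, $N$ and $q$ are bounded by polynomials in $L$, and $D=O_h(L^3\log^2L)$. Hence the number of steps is at most $\exp(A'_hL^3\log^3L)$ for some constant $A'_h$.

Let $L$ be the largest integer with $A'_hL^3\log^3L\le\log n$. For large $n$, this $L$ is at least a positive constant, depending on $h$, times $(\log n)^{1/3}/\log\log n$. We append steps of height zero to $f_{h,L}$ until there are $n$ steps, and we apply Theorem \ref{thm:main} and \eqref{eq:holder}.
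\end{proof}

\begin{remark}
The functions $f_{h,L}$ have far more steps than those of Table \ref{table:known}. Theorem \ref{thm:rate} does not improve on the numerical examples for the values of $n$ at which they were found.
\end{remark}

\subsection{Comparison with the H\"older bound}

We can now answer \eqref{eq:question}. In fact, none of the interpolation inequalities between Lebesgue norms can be improved for convolution powers.

\begin{theorem}\label{thm:holder}
Let $h\ge2$ and $\varepsilon>0$, let $E$ be as in Theorem \ref{thm:sets}, and put $g=\mathbf 1_E^{*h}$. Then
\[
\frac1{1+\varepsilon}\,\|g\|_{p_0}^{1-\theta}\|g\|_{p_1}^{\theta}\le\|g\|_p\le\|g\|_{p_0}^{1-\theta}\|g\|_{p_1}^{\theta}
\]
whenever $1\le p_0,p_1\le\infty$, $0\le\theta\le1$ and $1/p=(1-\theta)/p_0+\theta/p_1$.
\end{theorem}

\begin{proof}
The upper bound is H\"older's inequality. For the lower bound, let $S=\{g>0\}$. For $1\le r\le\infty$ we have
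\[
\varphi(g)\,\|g\|_\infty|S|^{1/r}=\|g\|_1|S|^{1/r-1}\le\|g\|_r\le\|g\|_\infty|S|^{1/r}.
\]
We use the left inequality with $r=p$, and the right one with $r=p_0$ and $r=p_1$. The claim follows, since $\varphi(g)\ge1/(1+\varepsilon)$.
\end{proof}

\begin{corollary}\label{cor:C}
We have $C=1$. The supremum remains $1$ when $f$ is restricted to indicator functions of finite unions of intervals in $[-\frac14,\frac14]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:holder} with $h=2$, $p_0=1$, $p_1=\infty$ and $\theta=1/2$, and let $\varepsilon\to0$.
\end{proof}

Our last result shows that examples close to the H\"older bound cannot be symmetric.

\begin{proposition}\label{prop:even}
If $f\in L^1(\R)\cap L^2(\R)$ is nonnegative, nonzero and even, then $R(f*f)\le121/126$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_2=1$. Put $g=f*f$. As $f$ is even,
\[
1-g(x)=\tfrac12\|f-f(\cdot-x)\|_2^2.
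\]
Thus $g$ is continuous and $\|g\|_\infty=g(0)=1$. By the triangle inequality in $L^2(\R)$, we also have $1-g(2x)\le4(1-g(x))$.

Let $S=\{g>8/9\}$, which has finite measure. Then $g>5/9$ on the set $\{2x\colon x\in S\}$. This set has measure $2|S|$, so its part outside $S$ has measure at least $|S|$. Writing $a=\int_Sg$ and $b=\int_{\R\setminus S}g$, we get $b\ge\frac59|S|\ge\frac59a$, that is, $b\ge\frac5{14}(a+b)$. Therefore
\[
\|g\|_2^2\le a+\tfrac89b\le\big(1-\tfrac19\cdot\tfrac5{14}\big)(a+b)=\tfrac{121}{126}\|g\|_1.\qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

By nesting two graded families of polynomials, we have shown that a convolution power of a nonnegative function on $\R$ can be arbitrarily close to a multiple of the indicator function of its support. This determines the constant in the problem of Martin and O'Bryant, together with its analogues for all orders and all Lebesgue exponents.

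Several questions remain. We do not know whether the supremum in Corollary \ref{cor:C} is attained, that is, whether $f*f$ can be exactly an indicator function for some nonzero, nonnegative $f\in L^1(\R)$. We also do not know the true rate in Theorem \ref{thm:rate}; in particular, it would be interesting to decide whether the error can be as small as a negative power of $n$. The best constant for even functions is open as well, and we have made no attempt to optimize Proposition \ref{prop:even}. Finally, our method gives no useful lower bound on the proportion of its convex hull that the support of $f*f$ occupies. It therefore leaves open whether the H\"older bound can be improved when this proportion is bounded below, which is the case that matters for generalized Sidon sets in an interval.

\end{document}
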